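# Beyond the Wald limit: finite-sample instance-optimal robust hypothesis testing

Claude

*Autonomous unpublished manuscript*

## Abstract

Saha and Ramdas (2026) gave a sequential test of a total variation ball around a distribution $P$ on $d$ categories that is optimal at each alternative as the level $\alpha$ tends to zero. Their regret is linear in $d$, so this guarantee is informative only when $\log(1/\alpha)$ is much larger than $d$. We prove a finite-sample instance-optimality theorem for every center $P$ and every radius.

Take any alternative, and shuffle its likelihood ratios among categories of comparable nominal probability. Take any competing level-$\alpha$ test, which may be designed for that alternative. On all but a fraction $\delta$ of the shuffles, the expected stopping time of our test is at most
$$1+C(\ell^6/L)^{1/5}+C\ell^6/L$$
times the competitor's expected stopping time $N$. Here $C$ is universal, $L=\log(1/\alpha)$, and $\ell=\log\bigl(2N/(\delta\min_iP_i)\bigr)$. The overhead is thus polylogarithmic at every level, and the leading constant is exactly one as soon as $L$ exceeds a polylogarithm. The result also covers Huber's contamination neighborhoods.

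## 1 Introduction

Let $X_1,X_2,\dots$ be i.i.d. on $\{1,\dots,d\}$, with $d\ge2$. Fix a nominal distribution $P$ with $P_*:=\min_iP_i>0$, and consider the null
$$\mathcal P_0=\Big\{R\in\Delta_d:\ \sum_i(\kappa P_i-R_i)_+\le\epsilon_0\Big\},\qquad \kappa\in(0,1],\ \epsilon_0\ge0. \tag{1}$$
For $\kappa=1$ this is the total variation (TV) ball of radius $\epsilon_0$. For $\epsilon_0=0$ it is Huber's neighborhood with contamination fraction $1-\kappa$.

Classical robust tests are tuned to a least favorable pair (Huber, 1965; Huber and Strassen, 1973). Saha and Ramdas (2026) asked instead for one test that is optimal at whichever alternative $S$ generates the data. For the TV ball, their clipped-Kelly test has expected stopping time $(1+o(1))\log(1/\alpha)/\Gamma(S)$ as $\alpha\downarrow0$, where $\Gamma(S)=\inf_{R\in\mathcal P_0}D_{\rm KL}(S\|R)$. This matches an oracle that knows $S$.

The limit hides the cost of learning $S$. When $P$ is uniform, clipped Kelly places no bet during the first $\epsilon_0d$ observations, whatever the data are. Nor can any test match the oracle on a large alphabet. If $S$ is uniform on an unknown half of the categories, the oracle needs $O(\log(1/\alpha))$ observations. A test that does not know the half learns nothing before the first repeated category, which takes order $\sqrt d$ observations.

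So any test can be beaten by one that guesses the labels of $S$. We construct a test that can be beaten in essentially no other way. Write $\rho_i=S_i/P_i$, and for a permutation $\sigma$ define
$$S^\sigma_i=\frac{P_i\,\rho_{\sigma(i)}}{Z_\sigma},\qquad Z_\sigma=\sum_jP_j\,\rho_{\sigma(j)}. \tag{2}$$
Let $\sigma$ move each category only within its dyadic level $\{i:2^j\le P_i<2^{j+1}\}$. These relabelings keep the multiset of ratios at each scale of $P$, up to normalization, and forget which category carries which ratio. We show that no test improves appreciably on ours at more than a small fraction of the relabelings of any $S$.

### 1.1 Background on e-processes and one-sided tests

A level-$\alpha$ test is a stopping time $\tau\ge1$ with $\mathbb P_R(\tau<\infty)\le\alpha$ for every $R\in\mathcal P_0$. Tests may use auxiliary randomness. An e-value is a nonnegative statistic with mean at most one under every null. An e-process $M$ is an adapted process that is an e-value at every stopping time. In that case $\inf\{n:M_n\ge1/\alpha\}$ has level $\alpha$.

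Throughout, $C$ denotes a universal constant that may change between occurrences, and $\operatorname{kl}(k,\mu)=k\log(k/\mu)-k+\mu$.

### 1.2 Related work

**Power-one tests.** General lower bounds and attainability results are given by Agrawal, Ram and Ramdas (2025), Ram and Ramdas (2026), and Ramdas (2026). They are asymptotic in the level, the horizon, or the distance to the null.

**Tolerant testing.** The worst-case sample complexity of testing a TV ball is studied by Valiant and Valiant (2011), Canonne, Jain, Kamath and Li (2022), and Kania et al. (2025). Huang and Meyn (2013) and Gupta and Price (2022) obtain sharp constants on large alphabets, for a point null and worst-case alternatives.

**Competitive testing.** The closest result is by Blanc, Canonne and Waingarten (2025). For the point null consisting of the uniform distribution, they efficiently compete, up to polylogarithmic factors, with a tester that knows $S$ up to relabeling. They ask about composite nulls and about the right benchmark for nulls that are not label-invariant. They also point out that a lower bound of Acharya et al. (2012) forces polynomial overhead for a general center if the competitor knows the multiset $\{S_i\}$. Relabeling ratios, as in (2), avoids that obstruction. Optimality outside a small exceptional set is familiar from universal coding (Rissanen, 1984; Merhav and Feder, 1995).

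**Techniques.** Comparing with all symmetric procedures by counting histograms goes back to work on profile maximum likelihood (Acharya, Das, Orlitsky and Suresh, 2017). Charikar, Shiragur and Sidford (2019a,b) round a convex relaxation of that likelihood, and use a pilot sample to isolate the difficult categories. Our validity proof uses the entropy argument of Csiszár (1984). Lemma 2.1 is a binomial analogue of lattice convolution arguments (Peikert, 2010). Lemma A.1 follows the use of reverse hypercontractivity for strong converses (Mossel, Oleszkiewicz and Sen, 2013; Liu, van Handel and Verdú, 2020).

### 1.3 Contributions

1. **Finite-sample instance optimality.** For every null (1), one e-process is within a polylogarithmic factor of every competitor, on almost every relabeling of every alternative.
2. **The exact leading constant.** The factor is $1+o(1)$ once $\log(1/\alpha)$ exceeds a polylogarithm. This holds uniformly over the alternative, the radius, and the center, which enters only through $\log(1/P_*)$.
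3. **The uniform center.** Here the guarantee holds at every alternative, against the oracle that knows it up to relabeling.

**Organization.** Section 2 constructs the e-process. Section 3 states its optimality. Section 4 gives an example, and Section 5 discusses limitations. Proofs are in Appendix A.

## 2 The pooled-histogram e-process

### 2.1 Levels

For an integer $m\ge1$, put $\eta=1/m$ and
$$p_i=2^{\lfloor m\log_2P_i\rfloor/m},\qquad \omega_i=\frac{P_i}{2^\eta p_i}\in[2^{-\eta},1].$$
Categories with the same $p_i$ form a *level*. Let $G_m$ be the group of permutations preserving every level. Thus $G_1$ corresponds to dyadic levels, and $G_{m'}\subseteq G_m$ when $m$ divides $m'$.

### 2.2 One round

A *round* is indexed by integers $(t,m,\ell,g)$ with
$$m\ge8,\qquad \ell\ge20\log(t/P_*),\qquad t\ge8m^2\ell,\qquad 1\le g\le d+1. \tag{3}$$
Put $\theta=1-\eta$ and $w=10\ell\sqrt m$.

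The constraint (1) is linear in each ratio away from $\kappa$. A round therefore keeps only total counts for categories whose ratios are far from $\kappa$ and from $0$. For the other categories it keeps a short histogram.

**Sampling.** Draw independent Poisson numbers with means $\eta t$ and $t$. Use that many initial observations as a pilot sample and a main sample. Thin both samples by keeping each occurrence of $i$ with probability $p_i/P_i$, and let $U_i$ and $N_i'$ be the thinned counts. Under a law with ratios $x_i$, they are independent Poisson variables with means $\eta tp_ix_i$ and $tp_ix_i$.

**Partition.** Let $z_i=\sqrt{U_i/\eta}$ and $b_i=\sqrt{t\kappa p_i}$. Category $i$ is

- *low* if $z_i\le3w$;
- *central* if it is not low and $|z_i-b_i|\le w$;
- *remote* otherwise.

The low categories of a level form a *cell*, and so do its central categories. Group the remote categories, across levels, by the sign of $\beta_i=1-b_i/z_i$ and by $\lfloor\log_2|\beta_i|\rfloor$. A group with at least $g$ members is a *pool*. Smaller groups are split into singleton pools. For a pool $J$, let $n_J$ be its total count in the unthinned main sample.

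**Labels.** A low category gets the label $Y_i=N_i'$. For a central category, put $D=\lceil\eta b_i^2/20\rceil$ and $q=\lfloor\sqrt{D/\ell}\rfloor$. Given $N_i'=k$, let $Y_i=y$ with probability
$$\frac{q}{1+qe^{-\ell}}\binom ky\theta^y\eta^{k-y},\qquad y\in q\mathbb Z,\quad 0\le y\le k-D. \tag{4}$$
With the remaining probability the round *fails*. Write $f_I(y\mid x)$ for the probability that a member of cell $I$ with ratio $x$ gets label $y$. Write $p_I$ for the common value of $p_i$ on $I$, and set $D=0$ for low cells.

**Lemma 2.1 (Labels).**

(a) The probabilities (4) sum to at most one. If $Y_i$ is thinned with retention probability $\theta$, the resulting sub-probability law is bounded above by $\mathrm{Bin}(k,\theta^2)$.

(b) If $|\sqrt k-b_i|\le1.2w$, then with probability at least $1-5te^{-\ell}$ a label is produced and $|Y_i-\theta k|\le\sqrt{k\ell}$.

(c) The function $f_I(y\mid x)$ is log-concave in $x$. If $x'\ge(1-\varepsilon)x$, then
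$$f_I(y\mid x')\ge(1-\varepsilon)^{y+D}e^{-tp_I(x'-x)_+}f_I(y\mid x).$$

**Summary.** For each label $y$ occurring in cell $I$, let $H_{Iy}=\sum_{i\in I:Y_i=y}\omega_i$. Let $\hat H_{Iy}$ be $H_{Iy}$ rounded down to a multiple of $e^{-\ell}$.

The summary $T$ is a list of nonnegative integers. For each cell it records the number of occurring labels and the pairs $(y,e^\ell\hat H_{Iy})$. It then records the totals $n_J$. For a list $(j_1,j_2,\dots)$, put
$$\pi=\prod_r\frac1{(j_r+1)(j_r+2)}.$$
The lists are self-delimiting, so $\sum_T\pi(T)\le1$.

**Score.** An *explanation* of $T$ assigns a ratio $x_J\in[0,1/P_*]$ to each pool. To each cell $I$ it assigns finitely many atoms $(\mu_a,x_a,Q_a)$, where $\mu_a>0$, $x_a\in[0,1/P_*]$, and $Q_a$ is a law on the occurring labels. In each cell we require
$$\sum_a\mu_a=\sum_{i\in I}\omega_i,\qquad \hat H_{Iy}\le\sum_a\mu_aQ_a(y)\le\hat H_{Iy}+e^{-\ell}.$$
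We also require the measure
$$\Xi=\sum_I2^\eta p_I\sum_{a}\mu_a\delta_{x_a}+\sum_JP(J)\,\delta_{x_J}$$
to satisfy the null constraints $\int x\,d\Xi=1$ and $\int(\kappa-x)_+\,d\Xi\le\epsilon_0$. The *cost* of the explanation is
$$\sum_I\sum_{a}\mu_aD_{\rm KL}\bigl(Q_a\,\|\,f_I(\cdot\mid x_a)\bigr)+\sum_J\operatorname{kl}\bigl(n_J,\,tP(J)x_J\bigr). \tag{5}$$
Let $V(T)\ge0$ be the infimum of the cost. This is a convex problem in the mixing measures and the pool ratios. The round returns
$$\mathcal E=\pi(T)\,e^{V(T)}$$
at time $n_t=\lceil(1+2\eta)t\rceil$. It returns $0$ if it fails or needs more than $n_t$ observations.

### 2.3 The process

Run all rounds on the same data stream, with independent auxiliary randomness. Give round $(t,m,\ell,g)$ the weight $\prod_{j}1/(j(j+1))$, where $j$ runs over its four indices. Let $M_n$ be the weighted sum of the finitely many values returned by time $n$, and put
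$$\tau_\alpha=\inf\{n:M_n\ge1/\alpha\}.$$

**Theorem 2.2.** $M$ is a nondecreasing e-process for $\mathcal P_0$. Hence $\tau_\alpha$ has level $\alpha$.

## 3 Instance-optimal expected stopping time

### 3.1 Main results

Fix $\alpha\in(0,1/2]$ and put $L=\log(1/\alpha)$. Let $S\in\Delta_d$, and let $\tau^*$ be any level-$\alpha$ test of $\mathcal P_0$. The competitor $\tau^*$ may depend on $S$ and need not have power elsewhere. Write $N_\sigma=\mathbb E_{S^\sigma}\tau^*$. The bounds below are trivial when $N_\sigma=\infty$.

**Theorem 3.1 (Finite-sample instance optimality).** For every integer $m\ge1$ and every $\delta\in(0,1)$, all but a fraction $\delta$ of the permutations $\sigma\in G_m$ satisfy
$$\mathbb E_{S^\sigma}\tau_\alpha\le N_\sigma\Big(1+\frac Cm\Big)\Big(1+\frac{Cm^4}{L}\log^6\frac{2mN_\sigma}{\delta P_*}\Big).$$

The test does not depend on $m$ or $\delta$, so we may optimize over $m$.

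**Corollary 3.2 (Dyadic levels).** Put $\ell_\sigma=\log\bigl(2N_\sigma/(\delta P_*)\bigr)$. All but a fraction $\delta$ of the permutations $\sigma\in G_1$ satisfy
$$\mathbb E_{S^\sigma}\tau_\alpha\le N_\sigma\Big(1+C\Big(\frac{\ell_\sigma^6}{L}\Big)^{1/5}+C\,\frac{\ell_\sigma^6}{L}\Big). \tag{6}$$

Consequently, under any prior on ratio vectors that is exchangeable within dyadic levels, (6) holds with prior probability at least $1-\delta$. This remains true when the competitor knows the prior.

**Corollary 3.3.**

(a) Let $P$ be uniform, and put $N^*=\inf_{\tau^*}\max_\sigma\mathbb E_{S^\sigma}\tau^*$. For every $S\notin\mathcal P_0$, the expectation $\mathbb E_S\tau_\alpha$ obeys (6) with $N^*$ in place of $N_\sigma$ and $\log(2dN^*)$ in place of $\ell_\sigma$.

(b) For every $P$ and every $S\notin\mathcal P_0$, we have $\mathbb E_S\tau_\alpha<\infty$. For a TV ball and a fixed full-support $S\notin\mathcal P_0$, we have $\mathbb E_S\tau_\alpha\le(1+o(1))L/\Gamma(S)$ as $\alpha\downarrow0$.

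The half-alphabet example in the introduction shows that exceptional permutations must be allowed in (6). It also shows that levels must have positive width. An arbitrarily small perturbation of the uniform $P$ removes all exact ties and leaves that example essentially unchanged.

### 3.2 The two ingredients

The first ingredient converts a test with very little power into one with power close to one. It loses almost nothing in evidence per observation.

**Proposition 3.4 (Amplification).** Let $m\ge2$, $\ell_0\ge3$, and $\max(m,n/P_*)\le e^{\ell_0}$. Suppose a test on $n$ observations has level $e^{-L_0}$. For $u\ge t_1:=\lceil(1+2/m)n\rceil$ and $\ell>0$, put
$$\lambda=\lfloor u\rfloor/t_1,\qquad L'=\lambda L_0-20m\ell_0(2\lambda\ell_0+\ell).$$
Then there is a test on a $\mathrm{Poi}(u)$ number of observations with level $e^{-L'}$. Its power is at least $1-e^{-\ell}$ at every law where the original test has power at least $1/(n+1)$.

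The second ingredient says that one round recovers the evidence of any fixed test.

**Proposition 3.5 (One round).** Let $L'>0$, and consider a round with $g=\min\{d+1,\lceil100(L'+2)/w^2\rceil\}$. Put $u=\theta^22^{-\eta}t$. Let $\varphi$ be a test of level $e^{-L'}$ on $\mathrm{Poi}(u)$ observations. For every $S$ there are numbers $\varepsilon(\sigma)\ge0$, with average at most $Ce^{-\ell/2}$ over $G_m$, such that
$$\mathbb P_{S^\sigma}\bigl\{\log\mathcal E<(1-C\eta)L'-Cm^3\ell^6\bigr\}\le\varepsilon(\sigma)+\mathbb P_{S^\sigma}\{\varphi\text{ accepts}\}.$$

To prove this, we turn a cheap explanation of $T$ into a large family of null distributions that together make the observed data likely. No valid test can often reject such data. The delicate point is that each member of the family must satisfy (1) exactly, although the $P_i$ within a cell are unequal.

## 4 Example

Let $P$ be uniform, let $\kappa=1$, and fix $0<\epsilon_0<1/2$. Let $S$ be uniform on half of the categories. The cubic
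$$\upsilon(x)=(x-1)\bigl(1-\tfrac12(x-2)^2\bigr)$$
is at most $|x-1|$ for $x\ge0$, with equality at $0$ and $2$. So, writing $x_i$ for the ratios, $\sum_i\upsilon(x_i)$ equals $d$ under $S$ and is at most $2\epsilon_0d$ under the null.

Put $Y=\sum_ix_i^3\ge d$. Since $\upsilon(x)\le C-x^3/4$, the sum is at distance at least $c(\epsilon_0)Y$ from the threshold $(1/2+\epsilon_0)d$ in both cases. Its unbiased estimator from $\mathrm{Poi}(t)$ observations has variance at most $CY^2\sum_{r=1}^3(d^{2/3}/t)^r$. Chebyshev's inequality therefore gives error probabilities at most $1/4$ with $t=O(d^{2/3})$.

A one-sided sequential test on independent repetitions shows that $N^*=O(d^{2/3}L)$. By Corollary 3.3,
$$\mathbb E_S\tau_\alpha=O\bigl(d^{2/3}(L+\log^6d)\bigr).$$
Clipped Kelly needs more than $\epsilon_0d$ observations at every level.

## 5 Discussion

For the TV ball, averaging $M$ with the Farrell-optimal process of Saha and Ramdas (2026) retains their near-boundary guarantee. It also retains Theorem 3.1, whose proof leaves one unit of slack in the threshold.

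The result has three limitations.

- The constants and the exponents in (6) are not optimized. Some overhead is necessary at fixed $\alpha$ (Farrell, 1964), but we do not know its exact order for $\epsilon_0>0$.
- Each score is the value of a convex program, but we prove no running-time bound.
- Validity is for i.i.d. nulls. Unlike clipped Kelly, $M$ is not designed for contamination that adapts to past observations.

## A Omitted proofs

We use the standard bounds
$$(\sqrt k-\sqrt\mu)^2\le\operatorname{kl}(k,\mu)\le\frac{(k-\mu)^2}{\mu},\qquad 0\le-\log\mathrm{Poi}(k\mid\mu)-\operatorname{kl}(k,\mu)\le\log\bigl(e\sqrt{k+1}\bigr).$$
Together with Chernoff's bound, the first inequality gives
$$\mathbb P\bigl(|\sqrt N-\sqrt\mu|\ge x\bigr)\le2e^{-x^2},\qquad N\sim\mathrm{Poi}(\mu). \tag{7}$$

### A.1 Omitted proofs from Section 2

**Proof of Lemma 2.1.** Fourier inversion on $\mathbb Z/q\mathbb Z$ gives, for every residue $a$,
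$$\bigl|q\,\mathbb P(\mathrm{Bin}(n,r)\equiv a)-1\bigr|\le q\exp\bigl(-8nr(1-r)/q^2\bigr). \tag{8}$$
A central category has $b_i>2w$. Hence $D\ge20\ell^2$, $1\le q\le t$, and $D/q^2\ge\ell$.

(a) Thin $k$ twice with retention probability $\theta$, obtaining $y$ and then $j$. Then $j\sim\mathrm{Bin}(k,\theta^2)$, and given $j$ we have $y-j\sim\mathrm{Bin}(k-j,\theta/(1+\theta))$. Under (4), only values with $k-j\ge D$ occur. For these, (8) gives $q\,\mathbb P(q\text{ divides }y\mid j)\le1+qe^{-\ell}$. This proves the domination. Summing over $j$ proves the first claim.

(b) Here $k\ge0.16b_i^2$, so $\eta k\ge2D$. By (8), $q$ times the $\mathrm{Bin}(k,\theta)$ mass of $q\mathbb Z$ is at least $1-qe^{-\ell}$. The values with $k-y<D$ have binomial mass at most $e^{-\eta k/8}\le e^{-\ell}$. Those with $|y-\theta k|>\sqrt{k\ell}$ have mass at most $2e^{-2\ell}$. Subtracting $q$ times these masses and dividing by $1+qe^{-\ell}$ proves the claim.

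(c) For a low cell, $f_I(y\mid x)=\mathrm{Poi}(y\mid tp_Ix)$. For a central cell and $y\in q\mathbb Z$,
$$f_I(y\mid x)=\frac q{1+qe^{-\ell}}\,\mathrm{Poi}(y\mid\theta tp_Ix)\,F(\eta tp_Ix),\qquad F(z)=\mathbb P(\mathrm{Poi}(z)\ge D).$$
The function $F$ is a gamma distribution function. It is therefore increasing and log-concave, and a change of variables gives $F((1-\varepsilon)z)\ge(1-\varepsilon)^DF(z)$. Both claims follow. ∎

**Proof of Theorem 2.2.** Fix $R\in\mathcal P_0$, a round, and its pilot sample. The labels and pool totals are then independent. Let $T_0$ be a summary of positive probability, and let $Q_i$ be the conditional law of $Y_i$ given $T=T_0$.

The quantity $-\log\mathbb P_R(T=T_0)$ is the divergence of the conditional law from the unconditional law. Divergence from a product measure is at least the sum of the marginal divergences, so
$$-\log\mathbb P_R(T=T_0)\ge\sum_I\sum_{i\in I}D_{\rm KL}\bigl(Q_i\,\|\,f_I(\cdot\mid R_i/P_i)\bigr)+\sum_J\operatorname{kl}\bigl(n_J,tR(J)\bigr).$$
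The atoms $(\omega_i,R_i/P_i,Q_i)$ and the ratios $x_J=R(J)/P(J)$ form an explanation of $T_0$. Indeed, $\sum_i\omega_iQ_i(y)$ is the conditional mean of $H_{Iy}$, and the null constraints hold by convexity.

Since $\omega_i\le1$, we get $\mathbb P_R(T=T_0)\le e^{-V(T_0)}$. Hence $\mathbb E_R\mathcal E\le\sum_T\pi(T)\le1$. The round weights sum to at most one, so $\mathbb E_R\sup_nM_n\le1$. ∎

### A.2 Omitted proofs from Section 3

Write $\theta\circ N$ for the coordinatewise thinning of a count vector $N$.

**Lemma A.1.** Let $\eta\in(0,1)$, $\theta=1-\eta$, and $H\ge1$. Suppose $0\le s_i\le HP_i$ for all $i$, and let $\gamma>0$ satisfy $\gamma\bigl(2+4\log(H/\gamma)\bigr)\le\eta$ and $\gamma\le 1/2$. For a $[0,1]$-valued function $\psi$ of the counts, define
$$\mathcal K\psi(N)=\mathbb E[\psi(\theta\circ N+Z)\mid N],$$
where the $Z_i\sim\mathrm{Poi}(P_i)$ are independent. If $N\sim\mathrm{Poi}(s/\theta)$ and $N'\sim\mathrm{Poi}(s)$, then
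$$\mathbb E\bigl[(\mathcal K\psi(N))^{-\gamma}\bigr]\le e^\gamma\big/\,\mathbb E\bigl[\psi(N')^\gamma\bigr].$$

*Proof.* We first show that, for $x>0$,
$$\chi(x):=\theta^{-1}\bigl((\eta+\theta x)^{-\gamma}-1\bigr)+x^\gamma-1\le\gamma x/H. \tag{9}$$
For $x\ge x_0:=(H/\gamma)^2$, we have $\chi(x)\le\sqrt x\le\gamma x/H$. Next, $\chi(1)=0$, and $\chi'(x)$ has the sign of
$$(1+\gamma)\log(\eta+\theta x)-(1-\gamma)\log x.$$
For $x\le1$ this is nonnegative, because $\log(\eta+\theta x)\ge\theta\log x$ and $(1+\gamma)\theta\le1-\gamma$. For $1\le x\le x_0$ it is at most $2\gamma\log x-\eta(1-1/x)$. That is nonpositive, because $\log x\le(1-1/x)(1+\log x)$. So $\chi\le0$ on $(0,x_0]$, which proves (9).

By monotone convergence we may assume that $\psi$ is bounded away from zero. This justifies the differentiation below. For $v\in[0,1]$, put
$$h_v(a,c)=\mathbb E\,\psi\bigl(\theta\circ a+\mathrm{Poi}(vP)+c\bigr),\qquad r_v(a)=\mathbb E\,h_v\bigl(a,\mathrm{Poi}((1-v)s)\bigr)^\gamma,$$
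and let $\Phi(v)=\mathbb E[1/r_v(a)]$ with $a\sim\mathrm{Poi}(vs/\theta)$. We must show that $\Phi(1)\le e^\gamma\Phi(0)$.

Let $x_i=h_v(a,c+e_i)/h_v(a,c)$. Let $\tilde{\mathbb E}$ denote expectation over $c\sim\mathrm{Poi}((1-v)s)$, tilted by $h_v(a,c)^\gamma/r_v(a)$. Then
$$\frac{r_v(a+e_i)}{r_v(a)}=\tilde{\mathbb E}(\eta+\theta x_i)^\gamma,\qquad \frac{\partial_vr_v(a)}{r_v(a)}=\tilde{\mathbb E}\sum_i\bigl[\gamma P_i(x_i-1)-s_i(x_i^\gamma-1)\bigr].$$
Apply Jensen's inequality to the reciprocal of the first ratio, and then (9):
$$\Phi'(v)\le\mathbb E\Big[\frac1{r_v(a)}\,\tilde{\mathbb E}\sum_i\bigl(s_i\chi(x_i)-\gamma P_i(x_i-1)\bigr)\Big]\le\gamma\Phi(v).\qquad∎$$

**Proof of Proposition 3.4.** Given a count vector, list its points in random order and apply the given test to the first $n$. Let $\psi$ be the rejection probability, with $\psi=0$ if there are fewer than $n$ points.

Under any Poisson intensity proportional to a null distribution, $\mathbb E\psi\le e^{-L_0}$. Let $S$ be a law at which the given test has power at least $1/(n+1)$. Under intensity $nS$ we have $\mathbb E\psi\ge1/(2n+2)$, because $\mathbb P(\mathrm{Poi}(n)\ge n)\ge1/2$.

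Apply Lemma A.1 with $s=nS$, $\theta=n/t_1$, $H=n/P_*$ and $\gamma=1/(20m\ell_0)$. Its condition holds because $1-\theta\ge1/m$ and $\log(H/\gamma)\le4\ell_0$. Put $h=e^{L_0}\mathcal K\psi$, a function of $\mathrm{Poi}(t_1)$ observations. For $R\in\mathcal P_0$, the intensity $nR+P$ is proportional to a null distribution, by convexity. Hence
$$\mathbb E_Rh\le1,\qquad \mathbb E_Sh^{-\gamma}\le2e(n+1)e^{-\gamma L_0}\le e^{2\ell_0-\gamma L_0}.$$

We now use Finner's (1992) inequality. If nonnegative functions $h_j$ depend on subsets of a family of independent variables, and each variable lies in at most $t_1$ subsets, then
$$\mathbb E\prod_jh_j^{1/t_1}\le\prod_j(\mathbb Eh_j)^{1/t_1}.$$
Randomly split the sample into $\lfloor u\rfloor$ independent blocks of unit intensity, discarding the remainder. Let $h_j$ be $h$ evaluated on the $j$th cyclic window of $t_1$ blocks, and put $E=\prod_jh_j^{1/t_1}$.

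Applying Finner's inequality to $h_j$ and to $h_j^{-\gamma}$ gives
$$\mathbb E_RE\le1,\qquad \mathbb E_SE^{-\gamma}\le e^{\lambda(2\ell_0-\gamma L_0)}.$$
By Markov's inequality, the test $\{\log E\ge L'\}$ has the stated level and power. ∎

**Proof of Proposition 3.5.** Put $K=C(m^3\ell^6+\eta L')$, enlarging the constant as needed.

*Step 1: generate the competitor's data from ours.* Keep each unit of a low label with probability $\theta^2\omega_i$, and each unit of a central label with probability $\theta\omega_i$. Keep each main-sample occurrence of a pooled category with probability $u/t$. Call the resulting count vector $\tilde N$.

Fix any partition and any law $R$. By Lemma 2.1(a), the law of $\tilde N$ on the event of no failure is bounded above by $\mathrm{Poi}(uR)$.

By (3) and (7), the deadline $n_t$ is missed with probability at most $2e^{-\ell}$, so we ignore it. Let $\mathcal F$ be the event that either the round fails, or $\varphi$ rejects at $\tilde N$ while $\log\mathcal E$ is below the stated threshold. It suffices to show that $\mathbb P_{S^\sigma}(\mathcal F)$ has average at most $Ce^{-\ell/2}$.

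*Step 2: remove the normalization.* We have $Z_\sigma\in[2^{-\eta},2^\eta]$. Round it up to a multiple $\hat Z$ of $t^{-2}$, which leaves at most $t^2$ possible values. On samples of total size at most $4t$, replacing $Z_\sigma$ by $\hat Z$ in the Poisson intensities decreases the likelihood by at most a factor of $2$. Larger samples have probability at most $2e^{-\ell}$.

So fix $\hat Z$, draw $\sigma$ uniformly from $G_m$, and generate the data with ratios $\rho_i'=\rho_{\sigma(i)}/\hat Z$. It suffices to prove, in this experiment, that
$$\mathbb P(\mathcal F)\le C(t/P_*)^2e^{-\ell}. \tag{10}$$
The total intensity is at most $2t$. Put $s_i=tP_i\rho_i'$.

Let $\mathcal G$ consist of the partition and the values $\rho_i'$ of the pooled categories. Write $\mathbf y$ for the vector of labels and $\mathbf n$ for the vector of pool totals. Let $h_{Iy}$ be the number of members of $I$ with label $y$.

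The ratios, thinned pilot counts and labels are jointly invariant in law under $G_m$. Hence, given $\mathcal G$, the labels are exchangeable within each cell. (Treat failure as an extra label.) Therefore
$$\mathbb P(\mathbf y,\mathbf n\mid\mathcal G)\le\frac1{\mathcal N(\mathbf y)},\qquad \mathcal N(\mathbf y):=\prod_I\frac{|I|!}{\prod_yh_{Iy}!}. \tag{11}$$

*Step 3: regular outcomes.* For a cell $I$, put $\nu_I=|I|/\sum_{i\in I}\omega_i$ and $\xi_i=1-\nu_I\omega_i$. Then $1\le\nu_I\le2^\eta$, $\sum_{i\in I}\xi_i=0$, and $|\xi_i|\le\eta$.

An *ordering* lists the members of each cell in a row. It is *even* if every run of $j$ consecutive members of a cell has $|\sum\xi_i|\le\eta\sqrt{2j\ell}$. It is *compatible* with $\mathbf y$ if the labels are nondecreasing in each cell.

We claim that the following hold, except with probability $C(t/P_*)^2e^{-\ell}$.

- **(R1)** There are at most $C\ell g$ pools. In each nonsingleton pool $J$, the numbers $\beta_i^*=1-\sqrt{\kappa/\rho_i'}$ have a common sign, and $\sqrt{s(J)}\min_{i\in J}|\beta_i^*|\ge0.3w\sqrt g$.
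- **(R2)** The round does not fail, and each cell has at most $A:=Cw^2$ distinct labels. The labels and totals sum to at most $4t$. Every pool has $|\sqrt{n_J}-\sqrt{s(J)}|\le\sqrt\ell$.
- **(R3)** At least half of the orderings compatible with $\mathbf y$ are even.

Let $\zeta_i=\sqrt{tp_i\rho_i'}$. By (7), we may assume that $|z_i-\zeta_i|\le w/10$ and $|\sqrt{N_i'}-\zeta_i|\le\sqrt\ell$ for all $i$.

For (R1), a remote category has $1/(C\sqrt t)\le|\beta_i|\le\sqrt t$, so there are at most $C\ell$ groups. It also has
$$\frac{\beta_i^*}{\beta_i}=\frac{\zeta_i-b_i}{z_i-b_i}\cdot\frac{z_i}{\zeta_i}\in[0.87,1.14],\qquad s_i(\beta_i^*)^2\ge(\zeta_i-b_i)^2\ge0.81w^2.$$
So the $|\beta_i^*|$ in one group differ by a factor of at most $3$. Summing the last inequality over a pool gives (R1).

For (R2), low labels are at most $16w^2$. Central categories have $|\sqrt{N_i'}-b_i|\le1.2w$, so Lemma 2.1(b) places their labels in an interval of length $Cb_iw$. The labels are multiples of $q\ge b_i/(9\sqrt{m\ell})$, so there are at most $Cw^2$ of them. The remaining parts of (R2) follow from (7).

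For (R3), exchangeability shows that a random compatible ordering is a uniformly random ordering. By Hoeffding's (1963) inequality for sampling without replacement, it is uneven with probability at most $2d^2e^{-\ell}$. Markov's inequality gives (R3).

There are at most $Cm\ell$ cells, and $g\ell^2\le\ell^2+\eta(L'+2)$. Thus on regular outcomes
$$C\ell\bigl(A^2\cdot\#\text{cells}+\#\text{pools}\bigr)\le K,\qquad -\log\pi(T)\le K. \tag{12}$$

*Step 4: a weighted family of null distributions.* Fix $\mathcal G$ satisfying (R1). A *reduced null* is a vector $x$ with one ratio in $[0,1/P_*]$ for each cell member and one for each pool. It must satisfy the two null constraints, with masses $P_i$ and $P(J)$.

Its *lift* is the law with $R_i=P_ix_i$ on cells and singleton pools, and $R_i=P(J)x_Js_i/s(J)$ on the other pools. The lift belongs to $\mathcal P_0$ provided that every nonsingleton pool has
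$$\bigl|\sqrt{tP(J)x_J}-\sqrt{s(J)}\bigr|\le0.3w\sqrt g. \tag{13}$$
To see this, note that the lifted ratios on $J$ are $\lambda_J\rho_i'$, where $\lambda_J=tP(J)x_J/s(J)$. By (R1) and (13), $|1-\sqrt{\lambda_J}|\le\min_J|\beta_i^*|$. So these ratios all lie weakly on one side of $\kappa$, and $\sum_{i\in J}(\kappa P_i-R_i)_+=P(J)(\kappa-x_J)_+$.

Round the coordinates of each reduced null down to multiples of $e^{-2\ell}$. For every grid vector that arises, fix one reduced null $x'$ that rounds to it. Call $x''=(1-e^{-\ell})x'+e^{-\ell}\mathbf 1$ its *representative*. This is again a reduced null. For every $x$ with the same rounding,
$$x''\ge(1-e^{-\ell})x,\qquad \|x''-x\|_\infty\le2e^{-\ell}/P_*.$$
By Lemma 2.1(c) and the bound $\sum_iD\le t$, replacing $x$ by $x''$ decreases the probability of any $(\mathbf y,\mathbf n)$ satisfying (R2) by at most a factor of $2$.

A *marked configuration* gives each pool a grid value. For each cell, it gives a list of marks, each with a grid value and a multiplicity. It also assigns the marks to the cell's members with those multiplicities. Give it the weight
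$$\varpi=\frac{\pi(\text{its list of integers})}{\text{number of assignments with these multiplicities}}.$$
These weights sum to at most one. Keep only the configurations whose grid vector has a representative with lift $R\in\mathcal P_0$.

Let $\tilde\varphi(\mathbf y,\mathbf n)$ be the probability that $\varphi$ rejects at $\tilde N$, given $\mathcal G$, $\mathbf y$ and $\mathbf n$. A lift splits each pool total among its members exactly as $s$ does. Hence Step 1 gives
$$\sum_{\mathbf y,\mathbf n}\tilde\varphi(\mathbf y,\mathbf n)W(\mathbf y,\mathbf n)\le e^{-L'},\qquad W(\mathbf y,\mathbf n):=\sum_{\text{configurations}}\varpi\,\mathbb P_R(\mathbf y,\mathbf n). \tag{14}$$

*Step 5: a small score makes the data likely under this family.* Suppose that $(\mathbf y,\mathbf n)$ satisfies (R2) and (R3), and that $V(T)\le L'$. We show that
$$W(\mathbf y,\mathbf n)\ge\frac{\exp\{-(1+C\eta)V(T)-K\}}{\mathcal N(\mathbf y)}. \tag{15}$$

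Take an explanation of cost at most $V(T)+1$. We first make its label masses exact. Multiply its atom masses by $1-2e^{-\ell}$. In each cell, add an atom at ratio $1$ that brings each label mass up to $H_{Iy}$. This is possible because $H_{Iy}\ge1/2$. Replace each $x_J$ by $(1-2e^{-\ell})x_J+2e^{-\ell}$.

The result is a mixture with the center $P$, so the null constraints still hold. The cost grows by at most $Ce^{-\ell}dt\log(e/P_*)$, which is at most $1$ by (3).

By Carathéodory's theorem, we may reduce to at most $A+3$ atoms per cell. This preserves the label masses, both null constraints and the cost. Write $\mu_{ay}=\mu_aQ_a(y)$, so that $\sum_a\mu_{ay}=H_{Iy}$.

Take an even compatible ordering. For each cell and label $y$, lay the members with that label along $[0,H_{Iy}]$, as consecutive intervals of lengths $\omega_i$. Divide the same segment into consecutive arcs of lengths $\mu_{ay}$. Let $\phi_{ia}$ be the fraction of the interval of $i$ that lies in arc $a$, and set
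$$x_i=\sum_a\phi_{ia}x_a,\qquad k_{ay}=\sum_{i\in I:Y_i=y}\phi_{ia},\qquad k_a=\sum_yk_{ay}.$$
Since $P_i=2^\eta p_I\omega_i$, this averaging preserves normalization exactly. By convexity it also preserves the inequality constraint. So, together with the $x_J$, it defines a reduced null $x$.

The cost is at most $L'+2$. For a nonsingleton pool this gives
$$\bigl|\sqrt{tP(J)x_J}-\sqrt{n_J}\bigr|\le\sqrt{L'+2}\le0.1w\sqrt g.$$
Passing from $n_J$ to $s(J)$ adds at most $\sqrt\ell\le0.1w$. Passing to the representative adds at most $1\le0.1w$. So the representative of $x$ satisfies (13).

Mark $i$ by $a$ if its interval lies inside arc $a$. Otherwise mark it by $(y,a)$, where $a$ is the first arc it meets. Each mark of the second kind is used at most once. There are at most $CA^2$ marks per cell, so the list of integers has $\pi\ge e^{-K}$ by (12).

Let $k'_{ay}$ count the members with label $y$ and mark $a$, and put $k'_a=\sum_yk'_{ay}$. Then $|k'_{ay}-k_{ay}|\le2$. At most $\prod k'_{ay}!$ compatible orderings give the same marked configuration. By (R3), there are at least $\frac12\prod h_{Iy}!$ even compatible orderings. Hence
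$$W(\mathbf y,\mathbf n)\ge\frac{e^{-K}}{\mathcal N(\mathbf y)}\,\min\Big\{\mathbb P_x(\mathbf y,\mathbf n)\prod_I\prod_a\frac{k'_a!}{\prod_yk'_{ay}!}\Big\},$$
where the minimum is over even compatible orderings.

Log-concavity gives $\log f_I(y\mid x_i)\ge\sum_a\phi_{ia}\log f_I(y\mid x_a)$. By Stirling's formula and (12), minus the logarithm of the expression in braces is therefore at most
$$\sum_I\sum_{a,y}k_{ay}\log\frac{k_{ay}}{k_af_I(y\mid x_a)}+\sum_J\operatorname{kl}\bigl(n_J,tP(J)x_J\bigr)+K. \tag{16}$$

It remains to compare (16) with the cost (5). Fix an atom and a label with $\mu_{ay}>0$, and put
$$e_{ay}=k_{ay}-\nu_I\mu_{ay}=\sum_{i:Y_i=y}\phi_{ia}\xi_i.$$
An arc contains a run of at most $2\mu_{ay}$ whole intervals and at most two partial ones. Thus $|e_{ay}|\le2\eta\mu_{ay}$, and evenness gives $|e_{ay}|\le2\eta\sqrt{\ell\mu_{ay}}+2\eta$. Together these imply
$$e_{ay}^2/\mu_{ay}\le C\eta^2\ell.$$
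Write $\Lambda_y=\log\bigl(Q_a(y)/f_I(y\mid x_a)\bigr)$ and $\mathcal D_a=\sum_y\mu_{ay}\Lambda_y$, the cost of the atom. Its contribution to (16) equals
$$\sum_y\operatorname{kl}(k_{ay},\nu_I\mu_{ay})-\operatorname{kl}(k_a,\nu_I\mu_a)+\nu_I\mathcal D_a+\sum_ye_{ay}\Lambda_y.$$
The first sum is at most $CA\ell$, and the second term is nonpositive. For the last sum, consider $|\Lambda_y|\le1$ and $|\Lambda_y|>1$ separately to get
$$|e_{ay}\Lambda_y|\le\frac{e_{ay}^2}{\eta\mu_{ay}}+2\eta\mu_{ay}\min(\Lambda_y^2,|\Lambda_y|)\le C\ell+6\eta\mu_{ay}\bigl(\Lambda_y-1+e^{-\Lambda_y}\bigr).$$
Since $f_I(\cdot\mid x_a)$ is a sub-probability, $\sum_y\mu_{ay}(\Lambda_y-1+e^{-\Lambda_y})\le\mathcal D_a$. So the atom contributes at most $(1+C\eta)\mathcal D_a+CA\ell$. Summing over atoms and using (12) proves (15).

*Step 6: conclusion.* Put $L''=(1-C'\eta)L'-C'm^3\ell^6$. Choose $C'$ so large that $(1+C\eta)L''+K+\ell\le L'$ whenever $L''>0$. If $L''\le0$, the event $V(T)<L''$ is empty. Otherwise (11), (15) and (14) give
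$$\mathbb P\bigl(\text{(R2), (R3), }V(T)<L'',\ \varphi\text{ rejects}\mid\mathcal G\bigr)\le e^{(1+C\eta)L''+K-L'}\le e^{-\ell}.$$
On a regular outcome with $V(T)\ge L''$, we have $\log\mathcal E\ge L''-K$. This exceeds the stated threshold when its constant is large enough, which proves (10). ∎

**Proof of Theorem 3.1.** We may assume that $m\ge m_0$ for a large universal constant $m_0$. Otherwise, apply the result for $m_0m$ on each coset of $G_{m_0m}$ in $G_m$.

For each integer $n_0$ of the form $\lceil N_\sigma\rceil$, put
$$\Lambda=C_1m^4\log^6\frac{2mn_0}{\delta P_*},\qquad r=\lceil\Lambda/L\rceil,\qquad n=rn_0,\qquad L_0=rL,\qquad \ell_0=\log\frac{2mn}{\delta P_*}.$$
Since $r\le2\Lambda$, we have $\ell_0\le(11+\log2C_1)\log\bigl(2mn_0/(\delta P_*)\bigr)$. Taking $C_1$ large therefore ensures $L_0\ge C_2m^4\ell_0^6$, for any prescribed constant $C_2\ge1$.

Run $r$ copies of $\tau^*$ in succession on fresh data, and reject if all of them have stopped by time $n$. This test has level $e^{-L_0}$. By Markov's inequality, it has power at least $1/(n+1)$ at every $S^\sigma$ with $\lceil N_\sigma\rceil=n_0$.

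Every sample of size $n$ is at least $P_*^n$ times as likely under $P$ as under $S^\sigma$. Hence
$$L_0\le n\log(1/P_*)+\log(n+1)\le2n\ell_0. \tag{17}$$
In particular, $n\ge C_2m^4\ell_0^5/2$.

For an integer $t\ge n$, put $x=t/n$ and $\ell=\lceil20\log(t/(\delta P_*))\rceil$. Then $\ell\le C\ell_0x^{1/6}$, and (3) holds when $C_2$ is large.

Suppose that $x\ge1+C\eta$, so that $u=\theta^22^{-\eta}t\ge t_1$. Proposition 3.4 applies with $(1-C\eta)x\le\lambda\le x$. It gives a test $\varphi$ with
$$L'\ge(1-C\eta)xL_0-Cm\ell_0^2x.$$
Apply Proposition 3.5 to $\varphi$. The weight of the resulting round is at least $e^{-C\ell}$. So for every $\sigma$ with $\lceil N_\sigma\rceil=n_0$, with probability at least $1-\varepsilon_{n_0,t}(\sigma)-e^{-\ell}$,
$$\log M_{n_t}\ge(1-C\eta)xL_0-Cm^3\ell_0^6x\ge(1-C_3\eta)xL_0,$$
where $C_3$ is universal. Take $m_0\ge3C_3$. Then the right side is at least $L+1$ for all $t\ge t_2:=\lceil(1+3C_3\eta)n\rceil$.

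Call $\sigma$ *exceptional* if $\varepsilon_{n_0,t}(\sigma)>t^{-2}$ for some such pair $(n_0,t)$. Each $\varepsilon_{n_0,t}$ has average at most $C(\delta/t)^{10}$, and $n_0\le t$. By Markov's inequality, the exceptional fraction is at most $C\delta\sum_{t\ge C_2}t^{-7}\le\delta$.

For every other $\sigma$, we have $\mathbb P_{S^\sigma}(\tau_\alpha>n_t)\le2t^{-2}$ for all $t\ge t_2$. Since $n_{t+1}-n_t\le2$ and $n\ge m$,
$$\mathbb E_{S^\sigma}\tau_\alpha\le n_{t_2}+4\sum_{t\ge t_2}t^{-2}\le(1+C\eta)n.$$
If $r=1$, then $n\le N_\sigma+1\le(1+C\eta)N_\sigma$. If $r>1$, then $n\le4N_\sigma\Lambda/L$. The theorem follows in both cases. ∎

**Proof of Corollary 3.2.** For each $m$, apply Theorem 3.1 on every coset of $G_m$ in $G_1$, with $\delta/(2m^2)$ in place of $\delta$. The exceptional sets together have fraction less than $\delta$.

For each remaining $\sigma$, choose $m=\lceil(L/\ell_\sigma^6)^{1/5}\rceil$. The argument for (17), with $r=1$, gives $\log m\le C\ell_\sigma$. Substituting this $m$ yields (6). ∎

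**Proof of Corollary 3.3.** (a) For uniform $P$, the construction is invariant under all permutations, so $\mathbb E_{S^\sigma}\tau_\alpha$ does not depend on $\sigma$. Apply Corollary 3.2 with $\delta=1/2$ to competitors approaching the infimum $N^*$.

(b) With $\delta<1/d!$, no permutation is exceptional, so (6) holds at $S$ itself. The event $B=\{i:S_i<\kappa P_i\}$ satisfies
$$S(B)<\kappa P(B)-\epsilon_0\le R(B)\qquad\text{for all }R\in\mathcal P_0.$$
A one-sided Bernoulli likelihood-ratio test for this event is a competitor with finite mean. This proves the first claim.

For the second claim, take the clipped-Kelly test of Saha and Ramdas (2026) as the competitor. Its mean is $(1+o(1))L/\Gamma(S)$. The logarithmic term in (6) is then $O(\log L)$, so the factor in (6) tends to one. ∎
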